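\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\scrg}{\mathcal G}
\newcommand{\scrh}{\mathcal H}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ol}{\overline}

\begin{document}

\title[$3$-manifold groups are virtually residually $p$]
{A Short Proof that $3$-Manifold Groups are Virtually Residually $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

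\begin{abstract}
Aschenbrenner and Friedl showed that the fundamental group of a compact
$3$-manifold is virtually residually $p$ for all but finitely many primes $p$.
We give a short proof whose only deep ingredient is geometrization. The
geometric pieces of the manifold act by M\"obius transformations on a product of
two ``upper half-planes'' over a local ring. These actions can be glued along
the tori by linear maps, and the resulting group of permutations is virtually
residually $p$ by a first-order Taylor expansion.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{The main result}
Fix a prime $p$. A group is \emph{residually $p$} if each of its non-trivial
elements lies outside some normal subgroup of $p$-power index, and it is
\emph{virtually residually $p$} if some subgroup of finite index is residually
$p$. By a classical theorem, a finitely generated subgroup of $\GL(n,\C)$ has the
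latter property for all but finitely many $p$ \cite[Theorem~4.7]{We73}. This
paper gives a new proof of the corresponding statement for $3$-manifold groups,
which is due to Aschenbrenner and Friedl \cite{AF13}.

\begin{theorem*}
The fundamental group of a compact connected $3$-manifold is virtually residually
$p$ for all but finitely many primes $p$.
\end{theorem*}

The manifold may be non-orientable or reducible, and its boundary is arbitrary.

The proof in \cite{AF13} starts from Hempel's proof of residual finiteness
\cite{He87}, in which the graph of groups given by the torus decomposition is
approximated by graphs of finite groups. The fundamental group of a graph of
finite $p$-groups need not be residually $p$. To overcome this, \cite{AF13}
constructs compatible filtrations of the vertex groups, proves embedding theorems
for filtered $p$-groups by means of wreath products, and passes through several
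finite covers. Wilkes \cite{Wi18} later found a criterion for graphs of $p$-groups
which avoids wreath products.

A second route is through linearity. Wise \cite{Wi26} and Wu and Ye \cite{WY26}
have recently shown that closed graph manifold groups are linear, which was the
last open case of the linearity of $3$-manifold groups. Wise's argument is short.
However, for a manifold with a non-trivial torus decomposition containing a
hyperbolic piece, both papers invoke the theorem of Przytycki and Wise
\cite{PW18}, which rests on the theory of special cube complexes and the work of
Agol \cite{Ag13} and Wise \cite{Wi21}. Those deep results also give more than we
prove here: together with \cite{AF13} they show that there are no exceptional
primes at all (see \cite{Wi17}).

The proof below uses neither cube complexes nor compatible filtrations, and no
result of \cite{AF13}. Apart from geometrization it needs only textbook facts, and
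it treats hyperbolic and Seifert fibered pieces in the same way.

\subsection*{Outline of the proof strategy}
Standard reductions lead to a closed orientable $3$-manifold $N$, cut along tori
into hyperbolic and Seifert fibered pieces. Put $G=\pi_1(N)$.

\subsubsection*{Step 1. M\"obius transformations}
The group of each piece embeds into $\PGL(2,\C)^2$ in such a way that every
boundary subgroup is conjugate to a group of translations along a basis of $\C^2$
(Proposition~\ref{prop:pieces}).

\subsubsection*{Step 2. Gluing}
The two groups of translations belonging to the two sides of a torus differ by a
linear map of $\C^2$. Linear maps do not in general extend to
$\mathbb P^1\times\mathbb P^1$. But they do act on a product of two upper
half-planes, by moving the real parts and fixing the imaginary parts, and this
suffices to glue the actions of the pieces to an action of $G$. We do this over a
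local ring with finite residue field of characteristic $p$. The image of $G$ is
then virtually residually $p$ (Theorem~\ref{thm:embedding}).

\subsubsection*{Step 3. Faithfulness on the pieces is enough}
We do not need the action of $G$ to be faithful. Since boundary subgroups are
maximal abelian, an element of the kernel can be detected in the fundamental
group of a quotient of the Bass-Serre tree, which is free
(Theorem~\ref{thm:criterion}).

\subsection*{Sources of the ideas}
Step~3 is a variant of the criteria in \cite{He87} and \cite[Section~3.1]{AF13}.
The use of commutators to separate maximal abelian subgroups is also found there
and in \cite{LN91}. Lemma~\ref{lem:taylor} is a form of the congruence argument
which Bass and Lubotzky \cite{BL83} applied to automorphism groups of schemes;
Borisov and Sapir \cite{BS09} used $p$-adic polynomial maps in a related way for
mapping tori. Our half-plane is modeled on those of Drinfeld \cite{Dr76} and on
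the finite upper half-planes of \cite{Te99}. Gluing permutation actions along a
common subgroup goes back to Neumann \cite{Ne60}, and \cite{Wi26,WY26} glue linear
representations of Seifert pieces along the tori. What appears to be new is the
action of $G$ constructed in Step~2.

\subsection*{Conventions and notations}
Manifolds are compact and connected, and graphs of groups are based on finite
connected graphs. A $p$-group is a finite group of $p$-power order. Rings are
commutative with $1$. For a ring $\Lambda$ we write $\Lambda^\times$ for its group
of units and $\PGL(2,\Lambda)=\GL(2,\Lambda)/\Lambda^\times$. If $\Lambda$ is a
subring of $\C$, this is a subgroup of $\PGL(2,\C)$. For $u=(u_1,u_2)\in\Lambda^2$
we let $\tau_u\in\PGL(2,\Lambda)^2$ be the pair of translations
$(z_1,z_2)\mapsto(z_1+u_1,z_2+u_2)$.

\section{Preliminaries}

\subsection{Residually $p$ groups}
Being virtually residually $p$ passes to subgroups, to finite direct products and
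to overgroups of finite index. Free groups are residually $p$. For this, and for
the idea of the next lemma, see \cite{Gr57}.

\begin{lemma}\label{lem:core}
Let $M\trianglelefteq U\trianglelefteq G$, where $[G:U]$ is finite and $U/M$ is a
$p$-group. Then $M$ contains a normal subgroup of $G$ which has $p$-power index
in $U$.
\end{lemma}

\begin{proof}
The group $M$ has finitely many conjugates in $G$, and each is normal of $p$-power
index in $U$. Take their intersection.
\end{proof}

\subsection{Graphs of groups}\label{sec:graphs}
We follow \cite[I.5]{Se80}. A graph of groups $\scrg$ has vertex groups $G_v$, edge
groups $G_e=G_{\ol e}$ and embeddings $f_e\colon G_e\to G_{t(e)}$. Its \emph{path
group} $\pi(\scrg)$ is generated by the groups $G_v$ and the edges $e$, with the
relations
\begin{equation}\label{eq:relations}
\ol e=e^{-1},\qquad e\,f_e(a)\,e^{-1}=f_{\ol e}(a)\quad(a\in G_e).
\end{equation}
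The fundamental group $\pi_1(\scrg)$ is a subgroup of $\pi(\scrg)$, and it acts
without inversions on a tree, the Bass-Serre tree. The stabilizer of a vertex of
this tree is conjugate in $\pi(\scrg)$ to some $G_v$. Given an incident edge, the
conjugation can be chosen to carry the stabilizer of that edge to some $f_e(G_e)$
with $t(e)=v$. We call a morphism defined on $\pi_1(\scrg)$ \emph{injective on the
vertex groups} if it is injective on all vertex stabilizers.

\subsection{Local rings}
We use two facts from commutative algebra. A field which is finitely generated as
an algebra over a field is a finite extension of it
\cite[Proposition~7.9]{AM69}. The powers of a proper ideal in a Noetherian domain
intersect in $0$ \cite[Corollary~10.18]{AM69}.

\begin{lemma}\label{lem:primes}
Let $R$ be a finitely generated subring of $\C$. For all but finitely many $p$
there is a Noetherian local ring $\Lambda$ with $R\subseteq\Lambda\subseteq\C$
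whose residue field is finite of characteristic $p$.
\end{lemma}

\begin{proof}
The quotient of $R\otimes\Q$ by a maximal ideal is a number field. The image of
$R$ in this field is integral over $\Z[1/m]$ for some integer $m\geq1$. Hence a
prime $p$ not dividing $m$ is not a unit in $R$, and so lies in a maximal ideal
$\nn$ of $R$. The field $R/\nn$ is a finitely generated $\F_p$-algebra, hence
finite. Take $\Lambda=R_\nn$.
\end{proof}

\section{An embedding theorem for graphs of M\"obius groups}

\begin{definition}
A \emph{cusp group} is a subgroup of $\PGL(2,\C)^2$ which is conjugate to
$\{\tau_{La}:a\in\Z^2\}$ for some $L\in\GL(2,\C)$.
\end{definition}

The goal of this section is:

\begin{theorem}\label{thm:embedding}
Let $\scrg$ be a graph of groups in which every $G_v$ is a finitely generated
subgroup of $\PGL(2,\C)^2$ and every $f_e(G_e)$ is a cusp group. Then for all but
finitely many $p$ there is a morphism from $\pi_1(\scrg)$ to a virtually residually
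$p$ group which is injective on the vertex groups.
\end{theorem}

In the next two subsections, $\Lambda$ is a Noetherian local subring of $\C$ with
maximal ideal $\mm$ and finite residue field $k$ of characteristic $p$. The rings
$\Lambda/\mm^n$ are finite, and $\bigcap_n\mm^n=0$. Since $0\neq p\in\mm$, it
follows that $\mm\neq\mm^2$.

\subsection{Differentiable permutations}
Let $V$ be a free $\Lambda$-module of finite rank, and let $X\subseteq V$ be a
union of cosets of $\mm V$. Call a map $f\colon X\to X$ \emph{differentiable} if
for each $x\in X$ there is a $\Lambda$-linear map $D\colon V\to V$ such that
\begin{equation}\label{eq:taylor}
f(x+h)\equiv f(x)+Dh \mod \mm^{n+1}V\qquad\text{for all $n\geq1$, $h\in\mm^nV$.}
\end{equation}
Such a map preserves congruence modulo $\mm^nV$ for each $n\geq 1$. A composite of
differentiable maps is differentiable: compose the linear maps.

\begin{lemma}\label{lem:taylor}
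Every group $Q$ of differentiable permutations of $X$ is virtually residually $p$.
\end{lemma}

\begin{proof}
Let $Q_n$ be the kernel of the action of $Q$ on the image of $X$ in the finite
module $V/\mm^nV$. The $Q_n$ form a descending sequence of normal subgroups of
finite index with trivial intersection. We claim that $f^p\in Q_{n+1}$ whenever
$n\geq2$ and $f\in Q_n$. This implies that each $Q_2/Q_n$ is a $p$-group, so that
$Q_2$ is residually $p$.

Fix $x\in X$, let $D$ be as in \eqref{eq:taylor}, and pick
$t\in\mm\setminus\mm^2$. Since $f\in Q_2$, for every $y\in V$ we have
\[
x+ty\equiv f(x+ty)\equiv x+tDy \mod \mm^2V.
\]
So no coordinate of $Dy-y$ is a unit, that is, $Dy\equiv y\bmod\mm V$. Hence
$Dh\equiv h\bmod\mm^{n+1}V$ for all $h\in\mm^nV$. Apply this to the multiples of
$h=f(x)-x\in\mm^nV$:
\[
f(x+jh)\equiv f(x)+jh=x+(j+1)h \mod\mm^{n+1}V\qquad(j\in\Z).
\]
By induction $f^p(x)\equiv x+ph$, and $ph\in\mm^{n+1}V$ because $p\in\mm$.
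\end{proof}

\subsection{The upper half-plane over $\Lambda$}
Choose a monic quadratic polynomial $P\in\Lambda[T]$ which is irreducible modulo
$\mm$. Put $\Lambda'=\Lambda[T]/(P)=\Lambda\oplus\Lambda\theta$, where $\theta$ is
the class of $T$. Then $k'=\Lambda'/\mm\Lambda'$ is a quadratic field extension of
$k$. An element of $\Lambda'$ with non-zero image in $k'$ is a unit, since
multiplication by it has determinant in $\Lambda^\times$. Define
\[
\scrh=\{x+y\theta: x\in\Lambda,\ y\in\Lambda^\times\}.
\]
This is the preimage of $k'\setminus k$ in $\Lambda'$.

\begin{lemma}\label{lem:moebius}
The group $\PGL(2,\Lambda)$ acts faithfully on $\scrh$ by M\"obius transformations,
and these are differentiable.
\end{lemma}

\begin{proof}
Let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in
\GL(2,\Lambda)$ and $z\in\scrh$. The image of $z$ in $k'$ is not in $k$, and $c$,
$d$ are not both in $\mm$. So $cz+d$ is a unit, and $\gamma(z)=(az+b)(cz+d)^{-1}$
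is defined. It lies in $\scrh$ because $\GL(2,k)$ preserves
$k'\setminus k=\mathbb P^1(k')\setminus\mathbb P^1(k)$. The usual computation
shows that this is an action. For $n\geq 1$ and $h\in\mm^n\Lambda'$,
\[
\gamma(z+h)-\gamma(z)=\frac{(ad-bc)\,h}{(cz+d)(cz+d+ch)}
\equiv\frac{ad-bc}{(cz+d)^2}\,h \mod\mm^{n+1}\Lambda',
\]
which is \eqref{eq:taylor}. If $\gamma$ acts trivially, then $cz^2+(d-a)z-b=0$ for
$z=\theta,\theta+1,\theta+2$. Taking differences gives first $2c=0$, so $c=0$, then
$a=d$, and then $b=0$.
\end{proof}

Now let $V=\Lambda'\times\Lambda'$ and
\[
X=\scrh\times\scrh=\{x+y\theta: x\in\Lambda^2,\ y\in(\Lambda^\times)^2\}.
\]
By Lemma~\ref{lem:moebius} we may regard $\PGL(2,\Lambda)^2$ as a group of
differentiable permutations of $X$. For $L\in\GL(2,\Lambda)$ define
\[
\widehat L\colon X\to X,\qquad \widehat L(x+y\theta)=Lx+y\theta.
\]
This permutation and its inverse are restrictions of linear maps, hence
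differentiable. As $\tau_u(x+y\theta)=(x+u)+y\theta$, we have
\begin{equation}\label{eq:key}
\widehat L\,\tau_u\,\widehat L^{-1}=\tau_{Lu}\qquad(u\in\Lambda^2).
\end{equation}
Let $Q(\Lambda)$ be the group of permutations of $X$ generated by
$\PGL(2,\Lambda)^2$ and all the $\widehat L$. By Lemma~\ref{lem:taylor},
$Q(\Lambda)$ is virtually residually $p$.

\subsection{Proof of the embedding theorem}
For each pair $\{e,\ol e\}$ identify $G_e=G_{\ol e}$ with $\Z^2$. By hypothesis,
for each edge $e$ there are $\gamma_e\in\PGL(2,\C)^2$ and $L_e\in\GL(2,\C)$ with
\begin{equation}\label{eq:cusp}
f_e(a)=\gamma_e\,\tau_{L_ea}\,\gamma_e^{-1}\qquad(a\in\Z^2).
\end{equation}
Choose a finitely generated subring $R$ of $\C$ such that all $G_v$ and all
$\gamma_e$ lie in $\PGL(2,R)^2$ and all $L_e$ lie in $\GL(2,R)$. This only requires
adjoining the entries of finitely many matrices and of their inverses. For all but
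finitely many $p$, Lemma~\ref{lem:primes} provides a ring $\Lambda\supseteq R$ as
above. Then
\[
G_v\leq\PGL(2,\Lambda)^2\leq Q(\Lambda)\qquad\text{for every vertex $v$.}
\]
Put $s_e=\gamma_e\widehat{L_e}\in Q(\Lambda)$. By \eqref{eq:key} and
\eqref{eq:cusp},
\[
f_e(a)=s_e\,\tau_a\,s_e^{-1}\qquad(a\in\Z^2).
\]
Therefore the inclusions $G_v\to Q(\Lambda)$ and the assignment
$e\mapsto s_{\ol e}\,s_e^{-1}$ respect the relations \eqref{eq:relations}. They
define a morphism $\pi(\scrg)\to Q(\Lambda)$ which is injective on every conjugate
of every $G_v$. Its restriction to $\pi_1(\scrg)$ is the required morphism. \qed

\section{A criterion for being virtually residually $p$}

\noindent
Recall that a maximal abelian subgroup is equal to its own centralizer.

\begin{theorem}\label{thm:criterion}
Let $\scrg$ be a graph of groups in which each $f_e(G_e)$ is either trivial or a
maximal abelian subgroup of $G_{t(e)}$. Suppose there is a morphism $\rho$ from
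$G=\pi_1(\scrg)$ to a virtually residually $p$ group which is injective on the
vertex groups. Then $G$ is virtually residually $p$.
\end{theorem}

\begin{proof}
Choose a normal subgroup $H$ of finite index in $G$ which contains $\Ker\rho$ and
for which $H/\Ker\rho$ is residually $p$. Call a subgroup of $H$
\emph{admissible} if it is normal in $G$ and has $p$-power index in $H$. Finite
intersections of admissible subgroups are admissible. With Lemma~\ref{lem:core}
this gives:
\begin{equation}\label{eq:avoid}
\text{each finite subset of $G\setminus\Ker\rho$ is disjoint from some admissible
subgroup.}
\end{equation}
We show that every $g\neq1$ in $H$ lies outside some admissible subgroup, so that
$H$ is residually $p$. By \eqref{eq:avoid} we may assume $g\in\Ker\rho$.

Let $T$ be the Bass-Serre tree, and write $S(\cdot)$ for stabilizers in $G$. Fix a
vertex $w_0$ of $T$. Since $\rho$ is injective on $S(w_0)$, the geodesic $\ell$
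from $w_0$ to $gw_0$ has positive length. For an interior vertex $w$ of $\ell$,
let $y_w\neq y_w'$ be the two edges of $\ell$ at $w$, both oriented away from $w$.
Whenever $y_w'=a_wy_w$ for some $a_w\in G$, fix such an element, note that
$a_w\in S(w)\setminus S(y_w)$, and define $c_w\in S(w)\setminus\{1\}$ as follows.
If $S(y_w)$ is trivial, put $c_w=a_w$. Otherwise $S(y_w)$ is maximal abelian in
$S(w)$, and we put $c_w=[a_w,b_w]$ for some $b_w\in S(y_w)$ not commuting with
$a_w$. No $c_w$ lies in $\Ker\rho$, so by \eqref{eq:avoid} there is an admissible
subgroup $U$ containing none of them.

No $u\in U$ carries $y_w$ to $y_w'$. Indeed, otherwise $a_w\in uS(y_w)$, so the
image of $a_w$ in $G/U$ lies in the image of $S(y_w)$. The latter group is trivial
in the first case above and abelian in the second, and in both cases we get
$c_w\in U$. Consequently $\ell$ projects to a path without backtracking in the
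graph $U\backslash T$.

If $g\notin U$ we are done, so suppose $g\in U$. Sending $u\in U$ to the projection
of the geodesic from $w_0$ to $uw_0$ defines a morphism from $U$ to the
fundamental group of the graph $U\backslash T$. The image of $g$ is non-trivial,
being represented by a loop of positive length without backtracking. The target
is free, hence residually $p$, so $g$ lies outside a normal subgroup of $U$ of
$p$-power index. By Lemma~\ref{lem:core} that subgroup contains an admissible one.
\end{proof}

\section{Proof of the main theorem}

\subsection{Hyperbolic and Seifert fibered pieces}
Here a $3$-manifold is called \emph{hyperbolic} if its boundary is a (possibly
empty) union of tori and its interior has a complete hyperbolic metric of finite
volume. The facts about Seifert fibered spaces and $2$-orbifolds recalled below
can be found in \cite[Chapter~VI]{Ja80}, \cite[\S\S2--3]{Sc83} and
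\cite[Chapter~13]{Th80}.

\begin{proposition}\label{prop:pieces}
Let $M$ be an orientable $3$-manifold which is hyperbolic, or Seifert fibered with
non-empty incompressible boundary. Then $\Gamma=\pi_1(M)$ embeds into
$\PGL(2,\C)^2$ so that the fundamental group $A$ of each boundary torus becomes a
cusp group. Moreover, each such $A$ is maximal abelian in $\Gamma$.
\end{proposition}

\begin{proof}
Suppose first that $M$ is hyperbolic, with holonomy
$\sigma\colon\Gamma\to\PGL(2,\C)$. We use the embedding $(\sigma,\ol\sigma)$, where
the bar denotes complex conjugation. The group $A$ is the stabilizer in $\Gamma$
of a point of $\mathbb P^1(\C)$. After moving this point to $\infty$, a basis of
$A$ acts by $z\mapsto z+\lambda_1$ and $z\mapsto z+\lambda_2$, with $\lambda_1$,
$\lambda_2$ linearly independent over $\R$. The vectors
$(\lambda_1,\ol{\lambda_1})$ and $(\lambda_2,\ol{\lambda_2})$ then form a basis of
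$\C^2$, so $A$ becomes a cusp group. An element centralizing $A$ preserves the
unique fixed point of $A$, and therefore lies in $A$.

Now let $M$ be Seifert fibered over the orbifold $B$, with regular fiber $h$. Since
$\partial M\neq\emptyset$, there is a presentation
\[
\Gamma=\big\langle h,x_1,\dots,x_r,q_1,\dots,q_s:\
x_ihx_i^{-1}=h^{\varepsilon_i},\ q_jhq_j^{-1}=h,\ q_j^{\alpha_j}=h^{\beta_j}
\big\rangle
\]
with $\varepsilon_i=\pm1$ and $\alpha_j\geq 1$. The quotient
$\Gamma/\langle h\rangle$ is the orbifold fundamental group $\pi_1(B)$. The group
$A$ has a basis $c$, $h$ where $c$ maps to a boundary curve of $B$. As $M$ is not a
solid torus, $\chi(B)\leq0$.

There is an embedding $\pi_1(B)\to\PGL(2,\R)$ under which all boundary curves are
parabolic. If $\chi(B)<0$, take the holonomy of a complete hyperbolic structure of
finite area on the interior of $B$. If $\chi(B)=0$, then $B$ is an annulus, a
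M\"obius band, or a disk with two cone points of order $2$. In that case
$\pi_1(B)$ is infinite cyclic or infinite dihedral, so it embeds into the group of
maps $z\mapsto\pm z+n$ ($n\in\Z$). The boundary curves have infinite order and thus
become non-trivial translations.

Let $\sigma_1\colon\Gamma\to\PGL(2,\R)$ be the resulting morphism; its kernel is
$\langle h\rangle$. By the presentation, we may define a second morphism
$\sigma_2\colon\Gamma\to\PGL(2,\R)$ by
\[
\sigma_2(h)(z)=z+1,\qquad \sigma_2(x_i)(z)=\varepsilon_iz,\qquad
\sigma_2(q_j)(z)=z+\beta_j/\alpha_j.
\]
It is injective on $\langle h\rangle$, so $(\sigma_1,\sigma_2)$ is an embedding.
The map $\sigma_2(c)$ has the form $z\mapsto\pm z+\mu$ and commutes with
$z\mapsto z+1$, so the sign is $+$. After a conjugation in the first factor, $c$
and $h$ therefore map to $\tau_{(1,\mu)}$ and $\tau_{(0,1)}$. Hence $A$ becomes a
cusp group.

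Finally, suppose $g\in\Gamma$ centralizes $A$. If $\chi(B)<0$, then $\sigma_1(g)$
fixes the fixed point of $\sigma_1(c)$. The stabilizer of that point in $\pi_1(B)$
is generated by the boundary curve, so $g\in A$. If $B$ is an annulus, then
$A=\Gamma$. In the remaining two cases $A$ has index $2$ in $\Gamma$, and $\Gamma$
is not abelian: for the M\"obius band some element inverts $h$, and for the disk
$\pi_1(B)$ is dihedral. So again $g\in A$.
\end{proof}

\subsection{Reduction to closed orientable prime manifolds}
Let $N$ be a $3$-manifold. If $\partial N\neq\emptyset$, then $N$ is a retract of
its double, so $\pi_1(N)$ embeds into the fundamental group of a closed
$3$-manifold. We may thus assume that $N$ is closed and, passing to a double
cover if necessary, orientable. Then $N$ is a connected sum of finitely many prime
manifolds, each of which is irreducible or $S^1\times S^2$
\cite[Chapter~3]{He76}, and $\pi_1(N)$ is the free product of their fundamental
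groups. If $G_1$ and $G_2$ are virtually residually $p$, then so is $G_1*G_2$, by
Theorem~\ref{thm:criterion} applied to the natural morphism
$G_1*G_2\to G_1\times G_2$. Virtually cyclic groups, finite ones included, are
virtually residually $p$ for every $p$. So we may assume that $N$ is closed,
orientable and irreducible, and that $\pi_1(N)$ is not virtually cyclic.

\subsection{Conclusion of the proof}
The Geometrization Theorem of Thurston and Perelman (see
\cite[Section~1.7]{AFW15}) states that a closed orientable irreducible
$3$-manifold contains a finite, possibly empty, family of disjoint incompressible
tori which cut it into hyperbolic and Seifert fibered pieces. Apply this to $N$.
All pieces satisfy the hypothesis of Proposition~\ref{prop:pieces}, unless the
family is empty and $N$ is Seifert fibered.

In that exceptional case the base orbifold has infinite fundamental group, since
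$\pi_1(N)$ is not virtually cyclic. It is therefore finitely covered by a closed
orientable surface of positive genus, and $N$ is finitely covered by a circle
bundle over this surface. We replace $N$ by the circle bundle and cut it along the
torus lying over a non-separating simple closed curve. This torus is
incompressible, and the resulting piece satisfies the hypothesis of
Proposition~\ref{prop:pieces}.

In all cases $\pi_1(N)=\pi_1(\scrg)$, where the vertex groups of $\scrg$ are the
fundamental groups of the pieces and the edge groups are those of the tori. By
Proposition~\ref{prop:pieces} and Theorem~\ref{thm:embedding}, for all but finitely
many $p$ there is a morphism from $\pi_1(N)$ to a virtually residually $p$ group
which is injective on the vertex groups. The edge groups are maximal abelian in
the adjacent vertex groups, again by Proposition~\ref{prop:pieces}. Hence
$\pi_1(N)$ is virtually residually $p$ for all these $p$, by
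Theorem~\ref{thm:criterion}. \qed

\end{document}
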